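\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Gray codes with forbidden vectors: a proof of Locke's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic Gray code for a set of $n$-bit vectors arranges the set around a circle so that neighbors differ in exactly one bit. Such a code can exist only if the set has as many even vectors as odd ones. Locke conjectured in 2001 that a cyclic Gray code still exists after any $k$ even and any $k$ odd vectors are removed from $\{0,1\}^n$, provided that $k\le n-2$. We prove the conjecture for all $n$ and $k$. The code may moreover be required to use $h$ given transitions forming disjoint paths and to avoid $f$ others, as long as $2k+h+2f\le 2n-4$. We also prove two conjectures of Casta\~neda and Gotchev on the corresponding codes with prescribed ends. The bound on $k$ is best possible in all three conjectures.
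\end{abstract}

\section{Introduction}

A cyclic Gray code for a set $X\subseteq\{0,1\}^n$ is a cyclic ordering of $X$ in which each vector arises from its predecessor by changing one bit. Equivalently, it is a Hamiltonian cycle of the subgraph induced by $X$ in the $n$-dimensional hypercube $Q_n$. See \cite{M} for a survey of Gray codes. When $X$ misses only a few vectors, the problem is also studied as the embedding of a ring into a hypercube network with faulty processors.

Call a vector even or odd according to its number of ones. Parities alternate along a Gray code, so the set $F$ of missing vectors must consist of $k$ even and $k$ odd vectors for some $k$. This condition is not sufficient for $k=n-1\ge2$, since $F$ may then contain all but one of the neighbors of a vector outside $F$. Locke \cite{L} asked whether it is sufficient for all $k\le n-2$, and the affirmative answer is known as Locke's conjecture.

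The case $k=1$ is solved in \cite{LS}, where it is also reported that Stong proved the conjecture for $n\ge 2k+3\log_2k+4$. Casta\~neda and Gotchev \cite{CG} proved it for $k\le4$ and formulated analogous conjectures for Hamiltonian paths. Other results restrict the position of the missing vectors, which are assumed to form adjacent pairs \cite{S} or to be far from each other \cite{DG}. A cycle of length at least $2^n-2|F|$ exists even when $|F|$ is quadratic in $n$ \cite{FG}, but such a cycle need not be Hamiltonian. To our knowledge, Locke's conjecture has remained open for every $k\ge5$. We prove it in full.

\begin{theoremMain}
Let $F\subseteq\{0,1\}^n$ consist of $k$ even and $k$ odd vectors, where $0\le k\le n-2$. Then $Q_n-F$ has a Hamiltonian cycle.
\end{theoremMain}

Our method comes from the work of Dvo\v{r}\'ak, Gregor and Koubek \cite{DGK} on partitions of $Q_n$ into paths with prescribed ends. They cut the hypercube into two halves and \emph{complete} the given instance by edges across the cut, so that each half receives a balanced instance. When one half is overloaded, they solve it with a constraint left out and repair the solution through the other half. We use both ideas, although not their theorem.

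For Locke's problem a completion may need almost $2k$ edges, and their ends become new ends of paths. We therefore do not prescribe how the paths pair up their ends. We only require that they form one cycle together with an arbitrary given pairing, a device taken from Fink's proof of Kreweras' conjecture \cite{F}. If a missing vertex is counted twice and an end of a path once, the bound $2n-4$ on the count in each parity can be carried through the induction. The result is Theorem~\ref{thm:main}, which is stronger than the Main Theorem.

Section~\ref{sec:prelim} fixes the terminology and treats small dimensions. Section~\ref{sec:step} contains the construction of completions and the general induction step. Section~\ref{sec:special} deals with an overloaded half and derives the consequences. Apart from textbook facts, the proof relies only on Fink's theorem. It needs no computer search.

\section{Preliminaries}\label{sec:prelim}

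The hypercube $Q_n$ has vertex set $V_n=\{0,1\}^n$, and two vertices are adjacent if they differ in exactly one coordinate, called the \emph{direction} of the edge. The set of neighbors of $\alpha$ is denoted by $N(\alpha)$. Some automorphism of $Q_n$ exchanges the even and the odd vertices, so the two parities play symmetric roles.

Deleting all edges of one direction leaves two copies of $Q_{n-1}$. We call them \emph{halves} and denote them, in either order, by $A$ and $B$. The deleted edges are \emph{crossing}, and $\alpha'$ is the neighbor of $\alpha$ in the other half. The parity of a vertex always refers to $Q_n$.

A \emph{configuration} $C=(F,P)$ in $Q_n$ consists of a set $F\subseteq V_n$ and a set $P$ of pairwise disjoint two-element subsets of $V_n\setminus F$, called \emph{pairs}. The two vertices of a pair are \emph{partners}. They need not be adjacent and may have the same parity. A vertex $\alpha$ is
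\begin{itemize}
\item \emph{faulty} if $\alpha\in F$, and then $\delta(\alpha)=2$;
\item a \emph{terminal} if it lies in a pair, and then $\delta(\alpha)=1$;
\item \emph{free} otherwise, and then $\delta(\alpha)=0$.
\end{itemize}
The \emph{weight} of a set $X\subseteq V_n$ is $\delta(X)=\sum_{\alpha\in X}\delta(\alpha)$. The non-free even vertices form the \emph{even class} of $C$, and the non-free odd vertices form its \emph{odd class}. If both classes have the same weight $w$, then $C$ is \emph{balanced of weight $w$}. Such a configuration has at most $2w$ non-free vertices.

We regard pairs as auxiliary edges, distinct from the edges of $Q_n$. Thus $L\cup P$ is a multigraph for every $L\subseteq E(Q_n)$, and an edge of $L$ parallel to a pair forms a cycle of length two. A \emph{connector} of $C$ is a set $H\subseteq E(Q_n)$ such that $H\cup P$ is a single cycle, of length at least three, with vertex set $V_n\setminus F$. A connector satisfies $\deg_H=2-\delta$. Hence it exists only if $C$ is balanced, say of weight $w$, and then
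\begin{equation}\label{eq:size}
|H|=2^n-w.
\end{equation}
For $P=\emptyset$, connectors are the Hamiltonian cycles of $Q_n-F$. We shall prove the following statement for every $n\ge2$.

\begin{description}
\item[$S(n)$:] If $C$ is a balanced configuration of weight $w$ in $Q_n$ and $D\subseteq E(Q_n)$ satisfies $w+2|D|\le2n-4$, then $C$ has a connector disjoint from $D$.
\end{description}

A set $L\subseteq E(Q_n)$ is a \emph{partial connector} of $C$ if $\delta+\deg_L\le2$ at every vertex and $L\cup P$ has no cycle. In that case $L\cup P$ is a disjoint union of paths. We define the configuration $C/L$ by adding the inner vertices of these paths to $F$ and taking the two ends of each nontrivial path as a pair. Its weight function is $\delta+\deg_L$.

\begin{lemma}\label{lem:basic}
Let $C$ be balanced of weight $w$ and let $L$ be a partial connector of $C$.
\begin{enumerate}[\upshape(1)]
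\item The configuration $C/L$ is balanced of weight $w+|L|$. If $H$ is a connector of $C/L$, then $H\cup L$ is a connector of $C$.
\item If all vertices of a half $A$ are faulty in $C/L$, then the restriction of $C/L$ to the other half $B$ is balanced, and each of its connectors in $B$ is a connector of $C/L$.
\item To prove $S(n)$ for $D=\emptyset$, it suffices to consider $w=2n-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each edge of $L$ adds one to the weight of each class. An edge of $L$ with both ends non-faulty in $C/L$ is parallel to a pair of $C/L$, so it is not in $H$. Hence $H\cap L=\emptyset$. Now replace every pair of $C/L$ on the cycle by the path it represents.

(2) Both $Q_n$ and $A$ carry equal weights in the two parities, and therefore so does $B$. The second assertion is immediate.

(3) Let $w<2n-4$. There are at most $4n-10<2^{n-1}$ non-free vertices, so some edge $e$ of the first direction has both ends free. Pass to $C/\{e\}$, apply (1), and repeat.
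\end{proof}

Fink's theorem states that for $n\ge2$, every perfect matching of the complete graph on $V_n$ can be extended to a Hamiltonian cycle by a perfect matching of $Q_n$. In our terminology it reads as follows.

\begin{theorem}[Fink \cite{F}]\label{thm:fink}
If $n\ge2$, then every configuration in $Q_n$ in which all vertices are terminals has a connector.
\end{theorem}

\begin{corollary}\label{cor:fink}
Let $n\ge2$. If $C$ has no faulty vertex and the subgraph induced by its free vertices has a perfect matching $L$, then $C$ has a connector.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:fink} to $C/L$.
\end{proof}

The remainder of this section concerns small dimensions.

\begin{proposition}\label{prop:dim3}
The statements $S(2)$ and $S(3)$ hold.
\end{proposition}

\begin{proof}
The statement $S(2)$ says that $Q_2$ is Hamiltonian. Let $n=3$. If $D\ne\emptyset$, then $|D|=1$ and $w=0$. A Hamiltonian cycle of $Q_3$ misses some edge, and by symmetry this may be any given edge.

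So let $D=\emptyset$ and $w=2$. Each class consists of one faulty vertex or of two terminals. Two faulty vertices are adjacent or antipodal. Their deletion leaves the $2\times3$ grid or a $6$-cycle, and both graphs are Hamiltonian. If there is exactly one faulty vertex, we may assume that it is $000$ and that the pair is $\{100,010\}$ or $\{100,111\}$. Then one of the paths
\[
(100,110,111,101,001,011,010),\qquad (100,110,010,011,001,101,111)
\]
is a connector. Finally, suppose that no vertex is faulty. Since $Q_3$ is $K_{4,4}$ minus a perfect matching, the free vertices induce $K_{2,2}$ minus a matching. This graph has a perfect matching, and Corollary~\ref{cor:fink} applies.
\end{proof}

We say that a direction \emph{splits} a class if the class has weight at least $2$ in each of the two halves.

\begin{lemma}\label{lem:split}
Let $n\ge4$, let $C$ be balanced of weight $w=2n-4$, and suppose that one of its classes is split by no direction. Then $n=4$ and this class has one of the following types:
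\begin{enumerate}[\upshape(I)]
\item one faulty vertex and two terminals that are antipodal to each other;
\item four terminals forming the set $N(\gamma)$ for some vertex $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class has at most one faulty vertex, because a direction in which two faulty vertices differ would split it. List the class as $w$ vectors, writing a faulty vertex twice. The sum of their pairwise distances is at least $2\bigl(\binom w2-1\bigr)$, while each direction contributes at most $w-1$ to this sum. Hence $(n-4)(2n-5)=(w-n)(w-1)\le2$, which forces $n=4$.

Suppose that the class has a faulty vertex. The sets of coordinates in which the two terminals differ from it are disjoint, nonempty and of even size. They are therefore complementary, and we get type (I).

Otherwise, at least three of the four terminals agree in every coordinate. Let $\gamma$ be the vector of these majority values. The sets of coordinates in which the terminals differ from $\gamma$ are distinct and pairwise disjoint, and their sizes have the same parity. Even sizes would require six coordinates. So all four sets are singletons, and we get type (II).
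\end{proof}

\begin{proposition}\label{prop:dim4}
Let $C$ be a balanced configuration of weight $4$ in $Q_4$ such that no direction splits either class. Then $C$ has a connector.
\end{proposition}

\begin{proof}
Let $A$ and $B$ consist of the vertices with first coordinate $0$ and $1$, respectively. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:fink} applied in $B$, it suffices to find a partial connector $L$ such that
\begin{equation}\label{eq:dim4}
\delta+\deg_L=2\text{ on }A\qquad\text{and}\qquad\delta+\deg_L=1\text{ on }B.
\end{equation}

First suppose that some class has type (I). We may assume that it consists of the faulty vertex $0000$ and the terminals $1100$, $0011$. We may still permute the coordinates, provided that the partition $\{\{1,2\},\{3,4\}\}$ is preserved. If the odd class is $N(\gamma)$, this allows us to take $\gamma\in\{0000,1100,1010,1111\}$. If the odd class has type (I), we may take its faulty vertex to be $0100$ or $0111$. There are then three choices for its terminals, two of which are exchanged by swapping the last two coordinates. The eight resulting cases are listed below, each with a system of paths whose edges form $L$.

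\begin{center}\small
\begin{tabular}{ll}
\hline
odd class & paths\\
\hline
$N(0000)$ & $(0100,0101,0111,0110,1110)$, $(0010,1010)$,\\
 & \quad $(0001,1001)$, $(0011,1011)$, $(1101,1111)$\\
$N(1100)$ & $(0100,0101,0111,0110,0010,1010)$, $(0011,0001,1001)$, $(1011,1111)$\\
$N(1010)$ & $(0011,0111,0110,0100,0101,0001,1001)$, $(0010,1010)$, $(1101,1111)$\\
$N(1111)$ & $(0011,0010,0110,0100,0101,0001,1001)$, $(0111,1111)$, $(1000,1010)$\\
\hline
faulty $0100$, terminals $1000,0111$ & $(0011,0010,0110,1110)$, $(0111,0101,0001,1001)$,\\
 & \quad $(1010,1011)$, $(1101,1111)$\\
faulty $0100$, terminals $0010,1101$ & $(0010,0110,0111,0101,0001,1001)$, $(0011,1011)$,\\
 & \quad $(1000,1010)$, $(1110,1111)$\\
faulty $0111$, terminals $0100,1011$ & $(0100,0110,0010,1010)$, $(0011,0001,0101,1101)$,\\
 & \quad $(1000,1001)$, $(1110,1111)$\\
faulty $0111$, terminals $0010,1101$ & $(0010,0110,0100,0101,0001,1001)$, $(0011,1011)$,\\
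 & \quad $(1000,1010)$, $(1110,1111)$\\
\hline
\end{tabular}
\end{center}

In each case \eqref{eq:dim4} holds. Moreover, the last vertex of every listed path is free, so $L\cup P$ has no cycle however the terminals are paired.

Now suppose that both classes have type (II). We may assume that they are $N(0000)$ and $N(\gamma)$, where $\gamma=1000$ or $\gamma=0111$. If $\gamma=1000$, then the free vertices are perfectly matched by crossing edges, and Corollary~\ref{cor:fink} applies.

Let $\gamma=0111$, and put $U=\{0100,0010,0001\}$ and $W=\{0011,0101,0110\}$. The set $U\cup W$ induces a $6$-cycle in $A$, and the copy of this cycle in $B$ consists of the free vertices of $B$. For adjacent $\alpha\in U$ and $\beta\in W$, let $L$ consist of
\begin{itemize}
\item the two edges from $0000$ to $U\setminus\{\alpha\}$ and the two edges from $0111$ to $W\setminus\{\beta\}$;
\item the edges $\alpha\alpha'$ and $\beta\beta'$;
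\item two disjoint edges covering the other four free vertices of $B$.
\end{itemize}
Then \eqref{eq:dim4} holds. A cycle in $L\cup P$ can arise only if $U\setminus\{\alpha\}\in P$, or $W\setminus\{\beta\}\in P$, or $P$ matches $U\setminus\{\alpha\}$ with $W\setminus\{\beta\}$. Choose $\alpha$ so that the first possibility does not occur. If $W$ contains a pair, then the third possibility does not occur for any $\beta$. If it does not, then the second does not occur for any $\beta$. In both cases at most one $\beta$ is excluded, while $\alpha$ has two neighbors in $W$.
\end{proof}

\section{Induction step}\label{sec:step}

Throughout this section we assume that $n\ge4$ and that $S(n-1)$ holds. We fix a balanced configuration $C=(F,P)$ of weight $w$ in $Q_n$ and a set $D\subseteq E(Q_n)$ with $w+2|D|\le2n-4$.

Given halves $A$ and $B$, let $e_A$, $e_B$ be the weights of the even class in them, and $o_A$, $o_B$ the weights of the odd class. Thus
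\[
e_A+e_B=o_A+o_B=w.
\]
Let $d_A$, $d_B$ and $d_\times$ be the numbers of edges of $D$ that lie in $A$, lie in $B$, and are crossing, respectively.

A set $L\subseteq E(Q_n)\setminus D$ is a \emph{completion} of $C$ on $A$ if
\begin{itemize}
\item no edge of $L$ lies inside $B$;
\item $\delta+\deg_L=2$ on $A$ and $\delta+\deg_L\le2$ on $B$;
\item either $L\cup P$ has no cycle, or it has a cycle through all non-faulty vertices of $A$.
\end{itemize}
The completion is \emph{open} if there is no cycle and \emph{closed} otherwise. In the closed case the cycle is a component of $L\cup P$, and all other edges of $L\cup P$ are pairs inside $B$. As in Lemma~\ref{lem:basic}\,(2), the function $\delta+\deg_L$ has the same sum over the even and over the odd vertices of $B$. We denote this sum by $r(L)$.

The first lemma explains how a completion leads to a connector.

\begin{lemma}\label{lem:finish}
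Let $L$ be a completion of $C$ on $A$. Each of the following conditions implies that $C$ has a connector disjoint from $D$.
\begin{enumerate}[\upshape(1)]
\item $L$ is open and $r(L)+2d_B\le2n-6$.
\item $L$ is closed, $r(L)+2d_B\le2n-7$, and $L$ has an edge $\alpha\beta$ inside $A$ such that $\alpha'$, $\beta'$ are free and $\alpha\alpha',\beta\beta'\notin L\cup D$.
\item $L$ is closed, $n=4$, $D=\emptyset$, $r(L)\le2$, and some crossing edge not in $L$ has both ends free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $C/L$ to $B$ is balanced of weight $r(L)$. Apply $S(n-1)$ and Lemma~\ref{lem:basic}.

(2) Replace $\alpha\beta$ by $\alpha\alpha'$ and $\beta\beta'$. This destroys the only cycle. It creates no new one, because $\alpha'$ and $\beta'$ get degree one. We obtain an open completion $L'$ with $r(L')=r(L)+1$, and (1) applies.

(3) Let $Z$ be the cycle of $L\cup P$. Consider the configuration in $B$ whose faulty vertices are those in $F$ or on $Z$, and whose pairs are the pairs of $P$ not on $Z$. Its weight function is $\delta+\deg_L$, so it has a connector $H$ by $S(3)$. Now $L\cup H\cup P$ consists of two disjoint cycles covering $V_4\setminus F$.

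Let $\alpha\alpha'$, with $\alpha\in A$, be the given crossing edge. Two of the three edges of $A$ at $\alpha$ belong to $L$, and two of the three edges of $B$ at $\alpha'$ belong to $H$. Hence there is $\beta\in A$ with $\alpha\beta\in L$ and $\alpha'\beta'\in H$. Replacing these two edges by $\alpha\alpha'$ and $\beta\beta'$ joins the two cycles into one.
\end{proof}

All our completions come from the next construction. It adds crossing edges at a set $X$ in order to balance $A$, and it temporarily frees a set $R$ in order to lower the weight of $A$.

\begin{construction}\label{con:main}
Let $X$ be a set of free odd vertices of $A$ such that $\xi'\notin F$ and $\xi\xi'\notin D$ for every $\xi\in X$. Let $R$ be a set of non-free even vertices of $A$. Assume that
\begin{equation}\label{eq:input}
e_A-\delta(R)=o_A+|X|\le2n-6-2d_A.
\end{equation}
\begin{enumerate}[(i)]
\item Put $M=\{\xi\xi'\mid\xi\in X\}$. This is a partial connector of $C$. Let $P_1$ be the set of pairs of $C/M$. Within $A$, passing to $C/M$ turns the vertices of $X$ into terminals and changes the weight of no other vertex.
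\item Keep the pairs of $P_1$ that are contained in $A\setminus R$. Call the other terminals of $C/M$ in $A\setminus R$ \emph{loose}. By \eqref{eq:input}, the weight of $A\setminus R$ in $C/M$ is even, so the number of loose terminals is even. Partition them arbitrarily into \emph{new pairs}.
\item Let $C_A$ be the configuration in $A$ formed by the faulty vertices in $A\setminus R$, the kept pairs and the new pairs. It is balanced of weight $o_A+|X|$. By $S(n-1)$, it has a connector $H$ in $A$ disjoint from $D$.
\item Let $K$ be the multigraph obtained from $H\cup P_1$ by deleting all edges of $H$ incident with $R$.
\end{enumerate}
\end{construction}

The pairs of $P_1$ represent the paths of $M\cup P$. Thus, when we add further edges to $M$ within the degree bounds, we may test for cycles using $P_1$ in place of $M\cup P$.

\begin{observation}\label{obs:forest}
All degrees in $K$ are at most two, and the vertices of $B\cup R$ have degree at most one. If $R\ne\emptyset$ or there is a loose terminal, then $K$ is a disjoint union of paths.
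\end{observation}

\begin{proof}
The degree bounds follow from the construction. Hence a cycle of $K$ lies in $A\setminus R$ and consists of edges of $H$ and kept pairs. It must therefore be the whole cycle formed by $H$ and the pairs of $C_A$. But that cycle contains all vertices of $R$ and all new pairs.
\end{proof}

The \emph{loads} of the two halves are
\[
\lambda_A=\max\{e_A,o_A\}+2d_A\qquad\text{and}\qquad\lambda_B=\max\{e_B,o_B\}+2d_B.
\]
A direction is \emph{good} if $\lambda_A,\lambda_B\le2n-6$ and either $D=\emptyset$ or $d_\times>0$.

\begin{proposition}\label{prop:good}
If there is a good direction, then $C$ has a connector disjoint from $D$.
\end{proposition}

\begin{proof}
Name the halves so that $t=e_A-o_A\ge0$, and so that $\lambda_B\le\lambda_A$ if $t=0$. There are $2^{n-2}$ crossing edges whose end in $A$ is odd. At most
\[
o_A+e_B+|D|=w-t+|D|\le 2n-4-t\le2^{n-2}-t
\]
of them have a non-free end or belong to $D$. Choose $t$ of the others, let $X$ be the set of their ends in $A$, and apply Construction~\ref{con:main} with $R=\emptyset$. Put $L=H\cup M$.

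If there is a loose terminal, then $L$ is an open completion by Observation~\ref{obs:forest}. Since $r(L)=o_B$, Lemma~\ref{lem:finish}\,(1) applies.

Otherwise $t=0$, because the vertices of $X$ are loose. Then $L=H$ is a closed completion with $r(L)+2d_B=\lambda_B$. We have
\begin{equation}\label{eq:loads}
\lambda_A+\lambda_B+2d_\times=w+2|D|\le2n-4,
\end{equation}
so $\lambda_B\le n-2$. We distinguish two cases.

(1) Suppose that $n\ge5$ or $\lambda_B\le1$. Then $\lambda_B\le2n-7$. At most $2o_B+d_\times$ vertices $\alpha\in A$ have $\alpha'$ non-free or $\alpha\alpha'\in D$. They are incident with at most $4o_B+2d_\times$ edges of $L$, whereas $|L|=2^{n-1}-o_A$ by \eqref{eq:size}. Moreover,
\[
o_A+4o_B+2d_\times\le2n-4+3\lambda_B<2^{n-1},
\]
since the middle expression is at most $7$ for $n=4$ and at most $5n-10$ for $n\ge5$. Hence some edge of $L$ satisfies Lemma~\ref{lem:finish}\,(2).

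(2) Suppose that $n=4$ and $\lambda_B=2$. Then \eqref{eq:loads} gives $d_\times=0$, so $D=\emptyset$ and $w=4$. Each class has weight $2$ in each half. If some crossing edge has both ends free, we use Lemma~\ref{lem:finish}\,(3).

If not, there are eight non-free vertices, so each class consists of four terminals. The free vertices induce a bipartite graph $G$ with four vertices on each side. Neither class has the form $N(\gamma)$, as both are split, and so $G$ has no isolated vertex. Two vertices of the same parity have at least six neighbors together in $Q_4$. Hence any two vertices on the same side of $G$ have at least two neighbors together in $G$. This is Hall's condition for sets of size one and two on both sides. A violating set of size three or four would give a violating set of size two or one on the other side. Thus $G$ has a perfect matching, and Corollary~\ref{cor:fink} applies.
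\end{proof}

We conclude the section by listing the situations that can occur.

\begin{corollary}\label{cor:cases}
Suppose that $D\ne\emptyset$ or $w=2n-4$. After exchanging the parities if necessary, one of the following conditions holds.
\begin{enumerate}[\upshape(1)]
\item There is a good direction.
\item $D=\emptyset$, $n=4$, and no direction splits either class.
\item $D=\emptyset$ and some direction splits the odd class and has $e_B=0$. Moreover, $n\ge6$ or there is an even faulty vertex.
\item $D=\emptyset$ and some direction splits the odd class and has $e_B=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The direction of any edge of $D$ is good, since both loads are then at most $w+2(|D|-1)$. So let $D=\emptyset$ and $w=2n-4$, and assume that (2) fails. By Lemma~\ref{lem:split}, some direction $i$ splits a class, say the odd one.

Call a direction \emph{flat} for a class if the class has no faulty vertex and lies in one half. We claim that for $n\le5$ we may assume that $i$ is not flat for the even class. For $n\in\{4,5\}$, a subcube of dimension $n-2$ has only $2^{n-3}=w-2$ vertices of each parity. So if one direction is flat for a class, then all other directions split that class. In particular, a class has at most one flat direction. Thus if $i$ is flat for the even class, we can choose $j\ne i$ that is not flat for the odd class. This direction splits the even class. Replacing $i$ by $j$ and exchanging the parities proves the claim.

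If $i$ splits the even class as well, then both loads are at most $w-2$ and (1) holds. Otherwise we name the halves so that $e_B\le1$, and (3) or (4) holds.
\end{proof}

\section{Special cases}\label{sec:special}

It remains to treat cases (3) and (4) of Corollary~\ref{cor:cases}, where the even class is too heavy in $A$. In the next three lemmas we keep the assumptions of Section~\ref{sec:step} and suppose in addition that
\[
D=\emptyset,\qquad w=2n-4,\qquad 2\le o_A,o_B\le w-2,\qquad e_B\le1.
\]
Every crossing edge of the completions constructed below has its even end in $B$. Each of these completions therefore satisfies $r(L)=o_B\le2n-6$. If it is open, it yields a connector by Lemma~\ref{lem:finish}\,(1).

\begin{lemma}\label{lem:room}
Let $R$ be a set of non-free even vertices of $A$ with $e_A-\delta(R)=w-2$. Suppose that $|R|=1$, or that $|R|=2$ and $n\ge6$. Then Construction~\ref{con:main} can be applied to $R$ and a set $X$ that contains no neighbor of a vertex of $R$.
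\end{lemma}

\begin{proof}
No even vertex of $B$ is faulty, so we only need $w-2-o_A$ free odd vertices of $A$ without a neighbor in $R$. For $n=4$ this number is zero. In general, at least $2^{n-2}-o_A-|R|(n-1)$ such vertices exist. This is enough, because $2^{n-2}\ge3n-7$ for $n\ge5$ and $2^{n-2}\ge4n-8$ for $n\ge6$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $e_B=0$. If there is an even faulty vertex or $n\ge6$, then $C$ has a connector.
\end{lemma}

\begin{proof}
First suppose that $\mu$ is an even faulty vertex. Apply Lemma~\ref{lem:room} with $R=\{\mu\}$, and let $\mu\alpha$ and $\mu\beta$ be the edges of $H$ at $\mu$. Since $\alpha,\beta\notin X$ and $e_B=0$, the vertices $\alpha'$ and $\beta'$ are free in $C/M$. By Observation~\ref{obs:forest},
\[
M\cup(H\setminus\{\mu\alpha,\mu\beta\})\cup\{\alpha\alpha',\beta\beta'\}
\]
is an open completion.

Now suppose that $n\ge6$ and that the even class consists of $2n-4$ terminals, all in $A$. Vertices of $A$ at pairwise Hamming distance two form a regular simplex in $\mathbb R^{n-1}$, so there are at most $n<2n-4$ of them. Hence there are even terminals $\mu_1$, $\mu_2$ at distance at least four. Apply Lemma~\ref{lem:room} with $R=\{\mu_1,\mu_2\}$, and let $\mu_j\alpha_j$ and $\mu_j\beta_j$ be the edges of $H$ at $\mu_j$. The vertices $\alpha_1,\beta_1,\alpha_2,\beta_2$ are distinct and lie outside $X$.

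The multigraph $K$ is a disjoint union of paths in which $\mu_1$, $\alpha_1$ and $\beta_1$ have degree at most one. These three vertices cannot all lie on one path, so we may assume that $\beta_1$ is not on the path of $\mu_1$. Then $K+\mu_1\beta_1$ is again a disjoint union of paths. By the same argument we may assume that $K+\mu_1\beta_1+\mu_2\beta_2$ has no cycle. The vertices $\alpha_1'$ and $\alpha_2'$ are distinct and free in $C/M$, so
\[
M\cup(H\setminus\{\mu_1\alpha_1,\mu_2\alpha_2\})\cup\{\alpha_1\alpha_1',\alpha_2\alpha_2'\}
\]
is an open completion.
\end{proof}

\begin{lemma}\label{lem:one}
If $e_B=1$, then $C$ has a connector.
\end{lemma}

\begin{proof}
Let $\zeta$ be the even terminal in $B$. Since $e_A=2n-5$ is odd, there is an even terminal $\mu$ in $A$. Apply Lemma~\ref{lem:room} with $R=\{\mu\}$, making one specific choice in step (ii) of the construction. If $\mu$ and $\zeta$ have partners $\mu^*$ and $\zeta^*$ in $P_1$ that both lie in $A\setminus R$, then these partners are loose, and we take $\{\mu^*,\zeta^*\}$ as one of the new pairs.

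Let $\mu\alpha_1$ and $\mu\alpha_2$ be the edges of $H$ at $\mu$, and put
\[
L_j=M\cup(H\setminus\{\mu\alpha_j\})\cup\{\alpha_j\alpha_j'\}\qquad(j=1,2).
\]
As $\alpha_j\notin X$, both sets satisfy the degree conditions for a completion. If one of them is an open completion, we are done. So assume that both $L_1\cup P$ and $L_2\cup P$ contain a cycle. We shall show that $L_2$, suitably numbered, is a closed completion and that $X=\emptyset$.

At most one of $\alpha_1'$, $\alpha_2'$ equals $\zeta$. Number them so that $\alpha_1'\ne\zeta$. Then $\alpha_1'$ is isolated in $K$, and the cycle of $K+\mu\alpha_2+\alpha_1\alpha_1'$ must use $\mu\alpha_2$. Hence $\mu$ and $\alpha_2$ are the ends of a component of $K$. It follows that $K+\mu\alpha_1$ has no cycle, so the cycle of $K+\mu\alpha_1+\alpha_2\alpha_2'$ uses $\alpha_2\alpha_2'$. This implies that $\alpha_2'=\zeta$, and that $\alpha_1$ and $\zeta$ are the ends of another component of $K$. The two components have the form
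\[
(\mu,\mu^*,\dots,\alpha_2)\qquad\text{and}\qquad(\alpha_1,\dots,\zeta^*,\zeta),
\]
where possibly $\mu^*=\alpha_2$ or $\zeta^*=\alpha_1$. By Observation~\ref{obs:forest}, all their vertices except $\mu$ and $\zeta$ lie in $A\setminus R$. Consequently $\{\mu^*,\zeta^*\}$ is a new pair, and
\[
(\mu^*,\dots,\alpha_2,\mu,\alpha_1,\dots,\zeta^*,\mu^*)
\]
is a cycle formed by edges of $H$ and pairs of $C_A$. Since $H$ is a connector of $C_A$, this cycle contains all non-faulty vertices of $A$ and all new pairs. Therefore $L_2$ is a closed completion, and $\mu^*$, $\zeta^*$ are the only loose terminals. A vertex $\xi\in X$ would be a further loose terminal, because its partner in $P_1$ would be $\xi'\ne\zeta$. So $X=\emptyset$.

It follows that $o_A=w-2$ and $r(L_2)=o_B=2$, and that $\alpha_2\zeta$ is the only crossing edge of $L_2$. If $n\ge5$, then $r(L_2)\le2n-7$. By \eqref{eq:size}, the set $L_2$ has $2^{n-1}-(2n-6)-1\ge11$ edges inside $A$. At most three vertices of $B$ are non-free, and they exclude at most six of these edges. So Lemma~\ref{lem:finish}\,(2) applies.

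If $n=4$, then at least two of the four odd vertices of $A$ are free. Choose one of them, say $\alpha$, different from $\alpha_2$. Then $\alpha'$ is free as well, and Lemma~\ref{lem:finish}\,(3) applies.
\end{proof}

We can now complete the induction.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $C$ be a balanced configuration of weight $w$ in $Q_n$, and let $D\subseteq E(Q_n)$. If $w+2|D|\le2n-4$, then $C$ has a connector disjoint from $D$.
\end{theorem}

\begin{proof}
The cases $n\le3$ are Proposition~\ref{prop:dim3}. Let $n\ge4$ and assume $S(n-1)$. By Lemma~\ref{lem:basic}\,(3), we may suppose that $D\ne\emptyset$ or $w=2n-4$. The four cases of Corollary~\ref{cor:cases} are covered by Proposition~\ref{prop:good}, Proposition~\ref{prop:dim4}, Lemma~\ref{lem:zero} and Lemma~\ref{lem:one}, in this order.
\end{proof}

The Main Theorem is the case $L=D=\emptyset$ of the following corollary.

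\begin{corollary}\label{cor:cycle}
Let $F\subseteq V_n$ consist of $k$ even and $k$ odd vertices. Let $L$ be a set of edges forming vertex-disjoint paths in $Q_n-F$, and let $D\subseteq E(Q_n)\setminus L$. If $2k+|L|+2|D|\le2n-4$, then $Q_n-F$ has a Hamiltonian cycle that contains $L$ and avoids $D$.
\end{corollary}

\begin{proof}
The configuration $(F,\emptyset)/L$ is balanced of weight $2k+|L|$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}\,(1).
\end{proof}

For $F=D=\emptyset$, Dvo\v{r}\'ak \cite{D} proved this with one more prescribed edge. Finally, we obtain the two statements on Hamiltonian paths conjectured in \cite{CG}.

\begin{corollary}\label{cor:path}
Let $n\ge k+3$, let $F\subseteq V_n$, and let $\alpha,\beta\in V_n\setminus F$ be distinct. Then $Q_n-F$ has a Hamiltonian path between $\alpha$ and $\beta$ in each of the following cases:
\begin{enumerate}[\upshape(1)]
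\item $F$ has $k$ vertices of each parity, and $\alpha$, $\beta$ have opposite parities;
\item $\alpha$, $\beta$ and exactly $k$ vertices of $F$ have one parity, and exactly $k+1$ vertices of $F$ have the other.
\end{enumerate}
\end{corollary}

\begin{proof}
The configuration $(F,\{\{\alpha,\beta\}\})$ is balanced, of weight $2k+1$ in case (1) and $2k+2$ in case (2). Both numbers are at most $2n-4$.
\end{proof}

\begin{remark}
For every $n\ge3$, both parts of Corollary~\ref{cor:path} fail with $k=n-2$. For (1), take adjacent vertices $\gamma$ and $\eta$, choose $\alpha\in N(\gamma)\setminus\{\eta\}$ and $\beta\in N(\eta)\setminus\{\gamma\}$, and put $F=(N(\gamma)\cup N(\eta))\setminus\{\alpha,\beta,\gamma,\eta\}$. A path between $\alpha$ and $\beta$ through $\gamma$ and $\eta$ must be $(\alpha,\gamma,\eta,\beta)$, which is not Hamiltonian. This configuration has weight $2n-3$, so the bound in Theorem~\ref{thm:main} is also best possible. For (2), choose $F$ so that $\alpha$ and $\beta$ are the only non-faulty neighbors of some non-faulty vertex.
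\end{remark}

\end{document}
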